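\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,textheight=21cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cov}{cov}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Covering numbers of free actions and\\
the chromatic number of generalized Borsuk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a nontrivial finite group $\Gamma$ act freely on a metrizable space $X$. The covering number of $X$ is the least number of open sets that cover $X$ when no set may contain two points of one orbit. For compact $X$ it is the chromatic number of the generalized Borsuk graphs of $X$ at small scales. We show that it always equals $|\Gamma|+\ind_\Gamma X$, which proves a conjecture of Martinez-Figueroa.

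Our colorings are explicit. They come from a short order-preserving contraction of one $\Hom$ complex of complete graphs inside another. For the $(k+1)$-fold join of $\Gamma$, with $k\ge1$ fixed, this gives the order of magnitude of the number of colors needed beyond $|\Gamma|$ at all small scales. In particular, the conjectured value is attained up to a scale of order $1/|\Gamma|$ and no further. We also show that a symmetric set of $\Delta$ fixed-point-free homeomorphisms of an $n$-dimensional compact metric space can be colored simultaneously with $n+\Delta+1$ colors, and that this is sharp for all $n$ and $\Delta$.
\end{abstract}

\section{Introduction}

\subsection{Some background}

The Lusternik--Schnirelmann theorem says that $n+2$ open sets are necessary and sufficient to cover the $n$-sphere if none of them may contain an antipodal pair. Equivalently, the Borsuk graph, which joins nearly antipodal points, has chromatic number $n+2$. We refer to \cite{Mat} for the role of this fact in combinatorics.

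The upper bound does not depend on the geometry of the sphere. Say that a homeomorphism $f$ of $X$ can be colored with $N$ colors if $X$ is covered by $N$ open sets $U$ with $U\cap f(U)=\emptyset$. The following is the compact metric case of the results of \cite{AFV}.

\begin{thm}[Aarts, Fokkink and Vermeer]\label{thm:AFV}
Let $X$ be a compact metric space of dimension at most $n$. Every fixed-point-free involution of $X$ can be colored with $n+2$ colors, and every fixed-point-free homeomorphism with $n+3$ colors.
\end{thm}

Martinez-Figueroa \cite{MF} studied the corresponding problem for a free action of an arbitrary finite group $\Gamma$. Call $U\subset X$ \emph{independent} if $U\cap gU=\emptyset$ for all $g\ne1$. The \emph{covering number} $\cov_\Gamma X$ is the least number of independent open sets that cover $X$. When $X$ is a compact metric space, the \emph{generalized Borsuk graph} $B_\Gamma(X,\eps)$ joins $x$ and $y$ if $d(x,gy)\le\eps$ for some $g\neq1$. He showed that its chromatic number is $\cov_\Gamma X$ for small $\eps$.

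He bounded this number from below using the action of $\Gamma$ on $\Hom$ complexes, and from above by a recursion on the dimension. Supported by computations, he conjectured that the lower bound is the true value \cite[Conjecture~3.5]{MF}. We state this in terms of the $\Gamma$-index, whose definition is recalled in Section~\ref{sec:defs}.

\begin{conj}[Martinez-Figueroa]\label{conj:MF}
If a nontrivial finite group $\Gamma$ acts freely on a compact metric space $X$, then
\[\cov_\Gamma X=|\Gamma|+\ind_\Gamma X.\]
\end{conj}

Thus, although each orbit requires $|\Gamma|$ colors, each additional dimension should cost only one more.

\subsection{New results}

The colorings of a single orbit form the poset $\Hom(K_V,K_n)$, where $K_V$ is a complete graph. Our first structural result contracts this poset in few steps, using a prescribed number of additional colors. The second assembles these contractions over a graph $J_{k,L}$ that models the $(k+1)$-fold join of $\Gamma$ with $L$ layers in each direction. The terms are defined in the next section.

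\begin{thm}\label{thm:contract}
Let $V$ be a set of size $M\ge1$, and let $n\ge M$ and $e\ge1$. The inclusion
\[\Hom(K_V,K_n)\longrightarrow\Hom(K_V,K_{n+e})\]
has a contraction of length $4\lceil M/e\rceil$.
\end{thm}

\begin{thm}\label{thm:join}
Let $\Gamma$ act on a set $V$ of size $M\ge1$. Let $k\ge0$, $e\ge1$ and $L\ge4\lceil M/e\rceil$. Then there is an equivariant graph homomorphism
\[J_{k,L}\longrightarrow\Hom(K_V,K_{M+ke})^1.\]
\end{thm}

Our main application is Conjecture~\ref{conj:MF}, which we prove without compactness and for multiple covers. Let $\cov^r_\Gamma X$ be the least number of independent open sets, with repetitions allowed, that cover every point at least $r$ times.

\begin{thm}\label{thm:main}
Let a nontrivial finite group $\Gamma$ act freely on a nonempty metrizable space $X$. For every $r\ge1$,
\[\cov^r_\Gamma X=r|\Gamma|+\ind_\Gamma X.\]
In particular, Conjecture~\ref{conj:MF} holds.
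\end{thm}

One would also like to know how small $\eps$ must be before the Borsuk graph has this chromatic number. We answer this, up to factors depending on $k$, for the join $E_k\Gamma$ with the maximum metric on barycentric coordinates. Every free $\Gamma$-space of index $k$ maps equivariantly to this space.

\begin{thm}\label{thm:scale}
Let $m=|\Gamma|\ge2$, $k\ge1$ and $0<\eps\le\frac1{8(k+1)}$. Then
\[
\max\Bigl\{k,\frac{\eps(m-1)}2\Bigr\}
\le\chi\bigl(B_\Gamma(E_k\Gamma,\eps)\bigr)-m
\le k\,\bigl\lceil16(k+1)\eps m\bigr\rceil.
\]
Moreover, the chromatic number equals $m+k$ if $\eps<\frac1{4(k+1)m}$, and it is larger if $\eps>\frac{2k}{m-1}$.
\end{thm}

Our last result shows that dimension contributes additively even when no finite group is present. It contains Theorem~\ref{thm:AFV}, which is the case $S=\{f,f^{-1}\}$.

\begin{thm}\label{thm:homeo}
Let $X$ be a compact metric space of dimension at most $n$. Let $S$ be a set of $\Delta$ fixed-point-free homeomorphisms of $X$ that is closed under taking inverses. Then $X$ is covered by $n+\Delta+1$ open sets $U$ such that $U\cap sU=\emptyset$ for all $s\in S$. This number is best possible for all $n\ge0$ and $\Delta\ge1$.
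\end{thm}

For $q$ homeomorphisms and their inverses, Theorem~\ref{thm:homeo} gives $n+2q+1$ colors. Intersecting the covers supplied by Theorem~\ref{thm:AFV} gives $(n+3)^q$.

\begin{rem}\label{rem:credit}
Babson and Kozlov \cite{BK} showed that $\Hom(K_M,K_n)$ is homotopy equivalent to a wedge of $(n-M)$-spheres. Together with equivariant obstruction theory, their result gives a second, nonconstructive route to the upper bound in Theorem~\ref{thm:main}. Theorem~\ref{thm:contract} is a quantitative substitute for that connectivity, and Theorem~\ref{thm:scale} depends on its bound on the length.

The construction $P\mapsto P^1$, and the correspondence between equivariant maps to a $\Hom$ complex and colorings, are taken from Dochtermann and Schultz \cite{DS}. We verify the special case we need directly. The lower bound in Theorem~\ref{thm:main} adapts the $\Hom$ complex argument of \cite{MF} to multiple covers.
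\end{rem}

Section~\ref{sec:defs} fixes notation. In Section~\ref{sec:cover} we derive Theorems~\ref{thm:main} and~\ref{thm:scale} from the structural results, and in Section~\ref{sec:homeo} we treat families of homeomorphisms. The structural results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:comments} records two remaining questions.

\section{Definitions and conventions}\label{sec:defs}

Throughout, $\Gamma$ is a finite group of order $m\ge2$, all actions are on the left, and $[n]=\{1,\dots,n\}$. When we discuss Borsuk graphs, we assume that $\Gamma$ acts by isometries. This can always be arranged by replacing $d(x,y)$ with $\max_g d(gx,gy)$.

\begin{defn}
For a finite set $V$, the poset $\Hom(K_V,K_n)$ consists of the maps $c$ that assign pairwise disjoint nonempty subsets $c(v)\subset[n]$ to the elements $v\in V$. It is ordered by pointwise inclusion. An action of $\Gamma$ on $V$ induces the action $(gc)(v)=c(g^{-1}v)$.

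Two elements $c,c'$ are \emph{compatible} if they have a common upper bound. Equivalently, $c(v)\cap c'(w)=\emptyset$ whenever $v\ne w$. We write $\Hom(K_V,K_n)^1$ for the reflexive graph whose vertices are the elements of the poset and whose edges are the compatible pairs.
\end{defn}

In \cite{DS} only the minimal elements are used as vertices. It is convenient here to keep all elements. The map $c\mapsto(v\mapsto\{\min c(v)\})$ is an equivariant retraction onto the smaller graph.

\begin{defn}
Let $P$ be a subposet of $Q$. A \emph{contraction of length $L$} of the inclusion is a sequence of order-preserving maps $h_0,\dots,h_L\colon P\to Q$ such that $h_0$ is the inclusion, $h_L$ is constant, and for each $\ell<L$ either $h_\ell\le h_{\ell+1}$ on all of $P$ or $h_\ell\ge h_{\ell+1}$ on all of $P$.
\end{defn}

A contraction can be lengthened by repeating its last map. We next describe the join and its discrete model.

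\begin{defn}
The space $E_k\Gamma$ consists of the functions $t\colon\{0,\dots,k\}\times\Gamma\to[0,1]$ with total sum $1$ such that, for each $i$, at most one of the numbers $t(i,g)$ is positive. It carries the free action $(\gamma t)(i,g)=t(i,\gamma^{-1}g)$ and the invariant metric
\[d(t,t')=\max_{i,g}|t(i,g)-t'(i,g)|.\]
The \emph{index} $\ind_\Gamma X$ of a nonempty $\Gamma$-space is the least $k$ for which there is a continuous equivariant map $X\to E_k\Gamma$. It is $\infty$ if there is no such $k$.
\end{defn}

We will use the standard extension of the Borsuk--Ulam theorem to finite groups, which states that $\ind_\Gamma E_k\Gamma=k$; see \cite[Section~6.2]{Mat}.

\begin{defn}
For $L\ge1$, let $T_L$ be the reflexive tree obtained from the vertex set $\{0,\dots,L\}\times\Gamma$ by joining $(\ell,g)$ to $(\ell',g)$ whenever $|\ell-\ell'|\le1$, and then identifying all the vertices $(0,g)$. We call $\ell$ the \emph{height} of $(\ell,g)$.

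The vertices of $J_{k,L}$ are the $(k+1)$-tuples of vertices of $T_L$ in which some entry has height $L$. Two tuples are adjacent if their entries are adjacent or equal in every coordinate. The group acts on all entries by $\gamma(\ell,g)=(\ell,\gamma g)$.
\end{defn}

\section{Covering numbers and Borsuk graphs}\label{sec:cover}

In this section we assume Theorem~\ref{thm:join}. All our upper bounds for finite groups come from the following consequence of it.

\begin{prop}\label{prop:color}
Let $k\ge0$, $r,e\ge1$ and $L\ge4\lceil rm/e\rceil$, and put $\delta=\frac1{(k+1)L}$. To every $t\in E_k\Gamma$ one can assign a set $C(t)\subset[rm+ke]$ of size at least $r$ so that
\[
C(t)\cap C(\gamma t')=\emptyset
\qquad\text{whenever $d(t,t')<\delta$ and $\gamma\ne1$.}
\]
\end{prop}

\begin{proof}
For $t\in E_k\Gamma$ put $t_i=\sum_g t(i,g)$. Let $g_i$ be the element with $t(i,g_i)>0$, or any element if $t_i=0$. Define $\rho(t)$ to be the tuple whose $i$th entry is
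\[\bigl(\min\{L,\lfloor t_i/\delta\rfloor\},\,g_i\bigr).\]
Some $t_i$ is at least $1/(k+1)$, so $\rho(t)$ is a vertex of $J_{k,L}$. The map $\rho$ is well defined and equivariant.

Suppose that $d(t,t')<\delta$. If we can take $g_i=g_i'$, then $|t_i-t_i'|<\delta$, so the two heights differ by at most one. Otherwise $t_i$ and $t_i'$ are both less than $\delta$, and both heights are zero. Hence $\rho(t)$ and $\rho(t')$ are adjacent.

Let $\Gamma$ act on the first factor of $V=\Gamma\times[r]$, and let $F$ be the homomorphism given by Theorem~\ref{thm:join}. Set
\[C(t)=\bigcup_{j=1}^rF(\rho(t))(1,j).\]
This is a union of $r$ disjoint nonempty sets. By equivariance,
\[C(\gamma t')=\bigcup_{j=1}^rF(\rho(t'))(\gamma^{-1},j).\]
If $d(t,t')<\delta$, then $F(\rho(t))$ and $F(\rho(t'))$ are compatible. The two unions are therefore disjoint when $\gamma\ne1$.
\end{proof}

\subsection{The covering number}

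We now show that a cover by few independent sets gives an equivariant map to a join of small dimension.

\begin{prop}\label{prop:lower}
Let $X$ be a nonempty metrizable $\Gamma$-space. Suppose that $U_1,\dots,U_N$ are independent open sets and that every point lies in at least $r$ of them. Then $\ind_\Gamma X\le N-rm$.
\end{prop}

\begin{proof}
Let $P$ be the subposet of $\Hom(K_\Gamma,K_N)$ on which all the sets $c(g)$ have size at least $r$. Since these sets are disjoint and nonempty, $\Gamma$ acts freely on $P$. We can therefore choose an equivariant function $\lambda\colon P\to\Gamma$. The rank $\sum_g|c(g)|-rm$ is invariant and strictly increasing, and it takes values in $\{0,\dots,N-rm\}$. Sending $c$ to the pair consisting of its rank and $\lambda(c)$ gives an equivariant simplicial map from the order complex $|P|$ to $E_{N-rm}\Gamma$. It remains to map $X$ equivariantly to $|P|$.

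Let $\varphi_a(x)$ be the distance from $x$ to the complement of $U_a$. Let $\mu(x)>0$ be the $r$th largest of these $N$ numbers, and put $\psi_a=\min\{1,\varphi_a/\mu\}$. For $0<s<1$ define
\[c_{x,s}(g)=\{a\in[N]:\psi_a(g^{-1}x)>s\}.\]
These sets have size at least $r$, and they are disjoint because the $U_a$ are independent. For fixed $x$, the elements $c_{x,s}$ thus form a chain in $P$.

Send $x$ to the point of $|P|$ whose coordinate at $c$ is the length of $\{s:c_{x,s}=c\}$. This length is the positive part of
\[
\min_{g,\;a\in c(g)}\psi_a(g^{-1}x)-\max_{g,\;a\notin c(g)}\psi_a(g^{-1}x),
\]
so the map is continuous. It is equivariant because $c_{\gamma x,s}=\gamma c_{x,s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives $\cov_\Gamma^rX\ge rm+\ind_\Gamma X$, including the case of infinite index. Preimages of independent sets under equivariant maps are independent. It therefore suffices to prove $\cov^r_\Gamma E_k\Gamma\le rm+k$.

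Apply Proposition~\ref{prop:color} with $e=1$. For $a\in[rm+k]$, let $U_a$ be the open $\delta/2$-neighborhood of $\{t:a\in C(t)\}$. Every point lies in at least $r$ of these sets.

Suppose that $x,\gamma x\in U_a$ with $\gamma\ne1$. Then there are points $t,t'$ at distance less than $\delta/2$ from $x$ such that $a\in C(t)$ and $a\in C(\gamma t')$. This contradicts Proposition~\ref{prop:color}. Hence each $U_a$ is independent.
\end{proof}

\subsection{Generalized Borsuk graphs}

Combining Theorem~\ref{thm:main} with the passage between covers and colorings used in \cite{MF}, we obtain the chromatic number of the Borsuk graph and of its sufficiently dense subgraphs.

\begin{cor}\label{cor:borsuk}
Let $\Gamma$ act freely by isometries on a nonempty compact metric space $X$. Let $Y\subset X$ be a set such that every point of $X$ is at distance less than $\eps/2$ from $Y$. The subgraph of $B_\Gamma(X,\eps)$ induced on $Y$ has chromatic number at least $m+\ind_\Gamma X$. Equality holds for all $\eps$ below a positive bound that depends only on the $\Gamma$-space $X$ and its metric.
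\end{cor}

\begin{proof}
Given a proper coloring of $Y$, take the open $\eps/2$-neighborhoods of its color classes. They cover $X$. If one of them contained $x$ and $gx$ with $g\ne1$, there would be points $y,y'$ of the same color with $d(y',gy)<\eps$. Hence these neighborhoods are independent, and Theorem~\ref{thm:main} gives the lower bound.

For the upper bound, take a cover by $m+\ind_\Gamma X$ independent open sets. For small $\eps$, every closed ball of radius $\eps$ lies in one of them. Color each point by a set that contains the ball around it. If $x$ and $y$ both receive $U$ and $d(x,gy)\le\eps$, then $y,gy\in U$, and so $g=1$.
\end{proof}

\subsection{The dependence on the scale}

When there are few spare colors, the coloring of an orbit can change only slowly as the orbit moves. This gives a second lower bound, which matches the length of the contraction in Theorem~\ref{thm:contract}.

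\begin{lem}\label{lem:slow}
Let $k\ge1$. If $B_\Gamma(E_k\Gamma,\eps)$ has a proper coloring with $N$ colors, then
\[(N-m)\lceil1/\eps\rceil\ge m-1.\]
\end{lem}

\begin{proof}
Let $f$ be the coloring. For each point $x$ define an injection $f_x\colon\Gamma\to[N]$ by $f_x(g)=f(gx)$.

If $d(x,x')\le\eps$ and $g\neq g'$, then $gx$ and $g'x'$ are adjacent. Consequently, whenever $f_{x'}(g)\ne f_x(g)$, the color $f_{x'}(g)$ lies outside the image of $f_x$. The functions $f_x$ and $f_{x'}$ therefore differ in at most $N-m$ places.

Let $x$ and $y$ be the points of $E_k\Gamma$ concentrated at $(0,1)$ and $(1,1)$, respectively. For each $\gamma$, the segment from $x$ to $\gamma y$ lies in $E_k\Gamma$ and has length $1$. Thus $f_x$ and $f_{\gamma y}$ differ in at most $(N-m)\lceil1/\eps\rceil$ places.

On the other hand, for each $g$ there is at most one $\gamma$ with $f(gx)=f(g\gamma y)$. By averaging, there is a $\gamma$ for which $f_x$ and $f_{\gamma y}$ agree in at most one place.
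\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
The lower bounds follow from Corollary~\ref{cor:borsuk} and Lemma~\ref{lem:slow}, since $\ind_\Gamma E_k\Gamma=k$ and $\lceil1/\eps\rceil\le2/\eps$. In particular, the chromatic number exceeds $m+k$ when $\eps>2k/(m-1)$.

For the upper bound, put
\[
q=\Bigl\lfloor\frac1{8(k+1)\eps}\Bigr\rfloor,
\qquad e=\lceil m/q\rceil,
\qquad L=4q.
\]
Then $q\ge1$ and $q\ge\frac1{16(k+1)\eps}$, so $e\le\lceil16(k+1)\eps m\rceil$. Also $L\ge4\lceil m/e\rceil$. Proposition~\ref{prop:color} applies with $r=1$ and $\delta\ge2\eps$. Choosing one element of each $C(t)$ gives a proper coloring with $m+ke$ colors.

Finally, if $\eps<\frac1{4(k+1)m}$, the same argument with $e=1$ and $L=4m$ gives a coloring with $m+k$ colors.
\end{proof}

\section{Families of homeomorphisms}\label{sec:homeo}

We now prove Theorem~\ref{thm:homeo}. The set $S$ may generate an infinite group, so we color greedily instead of coloring whole orbits at once. As is customary in dimension theory, we put the boundaries of the sets in general position. We use the convention $\dim\emptyset=-1$.

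We need four classical facts about separable metric spaces; see \cite[Chapter~1]{Eng}.
\begin{enumerate}
\item A space of finite dimension $j\ge0$ is the union of a subspace of dimension at most $j-1$ and a subspace of dimension at most $0$.
\item Every subspace is contained in a $G_\delta$ subspace of the same dimension.
\item A countable union of $F_\sigma$ subspaces of dimension at most $j$ has dimension at most $j$.
\item If $K\subset O$ with $K$ closed and $O$ open, and if $\dim Z\le0$, then there is an open set $W$ with $K\subset W\subset\overline W\subset O$ and $\partial W\cap Z=\emptyset$.
\end{enumerate}

The following consequence is well known.

\begin{lem}\label{lem:position}
Let $X$ be a finite-dimensional compact metric space, and let $\mathcal F$ be a finite family of nonempty closed subsets. If $K\subset O$ with $K$ closed and $O$ open, then there is an open set $W$ with $K\subset W\subset\overline W\subset O$ such that
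\[\dim(A\cap\partial W)\le\dim A-1\qquad\text{for all }A\in\mathcal F.\]
\end{lem}

\begin{proof}
By (i) and (ii), each $A\in\mathcal F$ contains an $F_\sigma$ set $Z_A$ with $\dim Z_A\le0$ and $\dim(A\setminus Z_A)\le\dim A-1$. By (iii), the union of the $Z_A$ has dimension at most $0$. Apply (iv) to this union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Write $SA=\bigcup_{s\in S}sA$. Since the elements of $S$ have no fixed points, $X$ is covered by compact sets $B_1,\dots,B_p$ that have open neighborhoods $O_1,\dots,O_p$ with $O_j\cap SO_j=\emptyset$.

We construct a finite list of open sets $W_1,W_2,\dots$, each with a color in $[n+\Delta+1]$. To such a list we associate the compact sets
\[
C_t=\overline{W_t}\setminus\bigcup_{u<t}W_u,
\qquad D_t=S(\partial W_t).
\]
We give $C_t$ the color of $W_t$. The list will satisfy two conditions.
\begin{itemize}
\item[(a)] For $0\le i\le n+1$, any $i$ of the sets $D_t$ with distinct indices have an intersection of dimension at most $n-i$. For $i=0$ this intersection is $X$.
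\item[(b)] If $C_t$ and $C_u$ have the same color, including the case $t=u$, then $C_t\cap SC_u=\emptyset$.
\end{itemize}
The empty list satisfies both. Given a list that satisfies them, we show how to extend it so that its open sets also cover $B_j$.

Let $y\in B_j$. If $sy\in C_t$, then either $W_t$ is the first set in the list that contains $sy$, or $sy\in\partial W_t$. As $s$ ranges over $S$, the first alternative accounts for at most $\Delta$ indices $t$. The second implies $y\in D_t$, so by (a) it accounts for at most $n$ indices.

Thus $S\{y\}$ meets at most $n+\Delta$ of the sets $C_t$, and some color occurs on none of these sets. Since the $C_t$ are closed, $y$ has an open neighborhood $N_y\subset O_j$ such that $SN_y$ misses every $C_t$ of that color.

Choose finitely many of these neighborhoods, say $N_1,\dots,N_q$, and compact sets $K_i\subset N_i$ that cover $B_j$. For $i=1,\dots,q$ in turn, append an open set $W$ with
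\[K_i\subset W\subset\overline W\subset N_i,\]
and give it the color chosen for $N_i$. We select $W$ by Lemma~\ref{lem:position}, applied to all the sets $s^{-1}A$, where $s\in S$ and $A$ is a nonempty intersection of at most $n$ of the sets $D_t$ constructed so far. Since
\[A\cap S(\partial W)=\bigcup_{s\in S}s(s^{-1}A\cap\partial W),\]
condition (a) is preserved by (iii).

Condition (b) holds between a set added at this stage and an older set by the choice of the $N_i$ and the symmetry of $S$. It holds between two sets added at this stage because both lie in $O_j$.

After stage $p$, the sets $W_t$ cover $X$, and hence so do the $C_t$. For each color, the union $C$ of the $C_t$ of that color is compact and satisfies $C\cap SC=\emptyset$. A sufficiently small open neighborhood of $C$ has the same property. This gives the required cover.

For sharpness, let $\Gamma$ have order $\Delta+1$, and take $X=E_n\Gamma$ and $S=\Gamma\setminus\{1\}$. Then $\dim X=n$, and Theorem~\ref{thm:main} shows that $n+\Delta+1$ sets are needed.
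\end{proof}

\section{Proofs of the structural results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:contract}}

We move the vertices to fixed colors in batches of size $e$. After each batch has moved, we use the colors it has vacated to clear the colors reserved for the next batch. This must be done by order-preserving maps.

Put $q=\lceil M/e\rceil$. Partition $V$ into sets $V_1,\dots,V_q$, with $|V_j|=e$ for $j<q$ and $1\le|V_q|\le e$. Write $V_j=\{u_{j,1},u_{j,2},\dots\}$ and $p_j=n-(j-1)e$. Since $n\ge M$, we have $p_j\ge1$ for $j\le q$.

For $1\le j\le q+1$, let $Q_j\subset\Hom(K_V,K_{n+e})$ consist of the elements $c$ such that
\begin{align*}
c(u_{j',i})&=\{p_{j'}+i\}
 &&\text{for all $j'<j$ and $1\le i\le|V_{j'}|$},\\
c(v)&\subset[p_j]
 &&\text{for all $v\in V_j\cup\dots\cup V_q$}.
\end{align*}
Then $Q_1=\Hom(K_V,K_n)$, and $Q_{q+1}$ has exactly one element. For $j\le q$, no element of $Q_j$ uses any of the colors $p_j+1,\dots,p_j+e$.

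\begin{lem}\label{lem:batch}
For $1\le j\le q$ there are order-preserving maps
\[f_1,f_2,f_3,f_4\colon Q_j\longrightarrow\Hom(K_V,K_{n+e})\]
such that, for every $c\in Q_j$,
\[c\le f_1(c)\ge f_2(c)\le f_3(c)\ge f_4(c)
\qquad\text{and}\qquad f_4(c)\in Q_{j+1}.\]
\end{lem}

\begin{proof}
The first two maps change $c$ only on $V_j$, where we set
\[
f_1(c)(u_{j,i})=c(u_{j,i})\cup\{p_j+i\},
\qquad f_2(c)(u_{j,i})=\{p_j+i\}.
\]
They are well defined because the new colors are unused, and they preserve order. If $j=q$, take $f_3=f_4=f_2$.

Suppose that $j<q$, and let $R=V_{j+1}\cup\dots\cup V_q$. For $c\in Q_j$, form a directed graph $D_c$ on $[p_j]$ with the arcs
\[p_{j+1}+i\longrightarrow a
\qquad(1\le i\le e,\ a\in c(u_{j,i})).\]
Loops are allowed. Since the sets $c(v)$ are disjoint, every color has in-degree at most one, and the colors of $c(v)$ have in-degree zero when $v\in R$. Since the sets $c(u_{j,i})$ are nonempty, the colors of out-degree zero are exactly those in $[p_{j+1}]$.

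For $v\in R$, let $\widehat c(v)$ be the set of colors reachable from $c(v)$ by a directed walk, possibly of length zero. These sets have three properties.

First, they are pairwise disjoint. Indeed, there is only one way to follow arcs backwards from a given color. That color can therefore be reached from at most one color of in-degree zero.

Second, $\widehat c(v)$ meets $[p_{j+1}]$. A directed walk that starts in $c(v)$ cannot repeat a color, since the first repeated color would either be the starting color or have in-degree at least two. A maximal such walk thus ends at a color of out-degree zero.

Third, $c\le c'$ implies $\widehat c(v)\subset\widehat{c'}(v)$, because $c(v)\subset c'(v)$ and $D_c$ is a subgraph of $D_{c'}$.

Let $f_3(c)$ and $f_4(c)$ agree with $f_2(c)$ outside $R$, and for $v\in R$ put
\[
f_3(c)(v)=\widehat c(v),
\qquad f_4(c)(v)=\widehat c(v)\cap[p_{j+1}].
\]
Outside $R$ these elements use only colors greater than $p_j$. The first two properties therefore show that they belong to $\Hom(K_V,K_{n+e})$, and the third shows that $f_3$ and $f_4$ preserve order. The stated inequalities and the inclusion $f_4(Q_j)\subset Q_{j+1}$ follow from the definitions.
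\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Let $f_a^{(j)}$ denote the maps of Lemma~\ref{lem:batch} for the index $j$. Let $h_0$ be the inclusion. For $1\le j\le q$ and $1\le a\le4$ set
\[h_{4(j-1)+a}=f_a^{(j)}\circ f_4^{(j-1)}\circ\dots\circ f_4^{(1)}.\]
These maps preserve order, and consecutive maps are comparable. The last one takes values in $Q_{q+1}$, so it is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:join}}

We use one contraction for each coordinate after the first. The height of that coordinate tells us how far to run the contraction, and its group element tells us which translate of the contraction to use.

\begin{proof}[Proof of Theorem~\ref{thm:join}]
We argue by induction on $k$. The vertices of $J_{0,L}$ are the pairs $(L,g)$, and its only edges are loops. Choose any $c_0\in\Hom(K_V,K_M)$ and send $(L,g)$ to $gc_0$.

Now let $k\ge1$, put $n=M+(k-1)e$, and let
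\[F'\colon J_{k-1,L}\longrightarrow\Hom(K_V,K_n)^1\]
be an equivariant homomorphism. By Theorem~\ref{thm:contract} there is a contraction $h_0,\dots,h_L$ of $\Hom(K_V,K_n)$ in $\Hom(K_V,K_{n+e})$. Let $c_*$ be the value of $h_L$.

Write a vertex of $J_{k,L}$ as $z=(y,(\ell,g))$, where $y$ consists of the first $k$ entries. If $\ell<L$, then $y$ is a vertex of $J_{k-1,L}$. Define
\[
F(z)=
\begin{cases}
g\,h_\ell\bigl(g^{-1}F'(y)\bigr),&\ell<L,\\
g\,c_*,&\ell=L.
\end{cases}
\]
For $\ell=0$ this equals $F'(y)$ and does not depend on $g$. Hence $F$ is well defined. It is equivariant because $(\gamma g)^{-1}F'(\gamma y)=g^{-1}F'(y)$.

Let $z$ and $z'$ be adjacent. By symmetry we may write
\[z=(y,(\ell,g)),\qquad z'=(y',(\ell',g)),\qquad \ell\le\ell'\le\ell+1,\]
with the same element $g$ in both. If $\ell=L$, then $F(z)=F(z')$.

Suppose that $\ell<L$. If $\ell'=L$, then $F(z')$ does not depend on $y'$, so we may replace $y'$ by $y$. We may thus assume that $y$ and $y'$ are adjacent vertices of $J_{k-1,L}$, and that the first formula for $F$ applies to both $z$ and $z'$.

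Let $c$ be a common upper bound of $F'(y)$ and $F'(y')$, and let $h$ be the larger of the comparable maps $h_\ell$ and $h_{\ell'}$. Since these maps preserve order, $g\,h(g^{-1}c)$ is a common upper bound of $F(z)$ and $F(z')$. Therefore $F$ is a graph homomorphism.
\end{proof}

\section{Further comments}\label{sec:comments}

For fixed $k$, Theorem~\ref{thm:scale} shows that the number of colors needed beyond $|\Gamma|$ has order $1+\eps|\Gamma|$. We have not determined the optimal dependence on $k$. Our construction reserves separate spare colors for each coordinate of the join, whereas Lemma~\ref{lem:slow} uses only its edges.

The proof of Theorem~\ref{thm:homeo} uses the fact that homeomorphisms preserve dimension. Now let $E$ be an arbitrary closed, symmetric, irreflexive relation on an $n$-dimensional compact metric space, and suppose that each point has at most $\Delta$ neighbors. Passing from a closed set to its set of neighbors can then raise the dimension, and our argument does not apply. We do not know whether $n+\Delta+1$ independent open sets still suffice.

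\end{document}
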